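\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}

\title{A direct proof of the Froude number bounds\\ for solitary water waves with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Wheeler showed that a solitary wave of elevation on an arbitrary
  shear flow has Froude number $F>1$, provided that the fluid is
  everywhere slower than the wave. We derive his theorem, under the
  same hypotheses, directly from the Euler equations. The proof
  combines two facts about a streamline: it obeys Bernoulli's law, and
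  the pressure on it carries the weight of the water above. No
  vorticity function, elliptic reformulation, or test function is
  needed. One further computation gives his upper bound on $F$.
\end{abstract}

\section{Introduction}

\subsection{Statement of the main results}

A two-dimensional layer of ideal fluid with unit density lies, under
gravity $g$, between a flat bed $y=-d$ and a free surface $y=\eta(x)$.
The flow is steady in a frame that travels with speed $c>0$. We write
$(u-c,v)$ for the velocity in this frame, $P$ for the pressure in
excess of atmospheric, and $D=\{-d<y<\eta(x)\}$ for the fluid domain.
A \emph{solitary wave} is a solution of the equations
\eqref{eq:euler}--\eqref{eq:bc} below such that
\begin{equation}\label{eq:asym}
  \eta\to0,\qquad v\to0,\qquad u\to U(y)
  \qquad\text{as }|x|\to\infty,
\end{equation}
uniformly in $y$. The shear flow $U$ is arbitrary, and $U(y)$ is to be
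read as $U(0)$ when $y>0$. The wave is \emph{trivial} if $\eta\equiv0$,
$v\equiv0$, and $u\equiv U$. When $\eta\not\equiv0$, it is a \emph{wave
of elevation} if $\eta\ge0$ and a \emph{wave of depression} if
$\eta\le0$.

Our standing assumptions are those of \cite{wheeler}: $\sup u<c$, and
\begin{equation}\label{eq:reg}
  u,v,P\in W^{1,r}_\loc(\overline D),\qquad
  \eta\in C^{1+\alpha}(\R),\qquad U\in W^{1,r}(-d,0),
\end{equation}
with $0<\alpha<1$ and $r=2/(1-\alpha)$. Since $r>2$, all of these
functions are continuous up to the boundary. The shear flow determines
the Froude number $F>0$ and a second parameter $\Lambda$ through
\begin{equation}\label{eq:F}
  \frac1{F^2}=g\int_{-d}^0\frac{\dd y}{(c-U(y))^2},
  \qquad
  \Lambda=\max_{-d\le y\le0}\frac{c-U(0)}{c-U(y)}.
\end{equation}

The purpose of this note is to simplify the proofs of the following two
theorems, both due to Wheeler \cite{wheeler}. The first is the main
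result of that paper.

\begin{theorem}\label{thm:lower}
  A nontrivial solitary wave satisfying $\sup u<c$ and \eqref{eq:reg}
  has $F\ne1$. Waves of elevation have $F>1$, and waves of depression
  have $F<1$.
\end{theorem}

\begin{theorem}\label{thm:upper}
  If a solitary wave of elevation satisfies $\sup u<c$, \eqref{eq:reg},
  and $\Lambda<2/\sqrt3$, then $F<(1-\frac34\Lambda^2)^{-1/2}$.
\end{theorem}

The word ``nontrivial'' is implicit in \cite{wheeler}; trivial waves
exist for every $F$.

\subsection{Historical discussion}

\paragraph{Irrotational waves.}
When $U\equiv0$, the Froude number is $c/\sqrt{gd}$. Starr \cite{starr}
found the identity
\begin{equation}\label{eq:starr}
  (F^2-1)\int\eta\dd x=\frac3{2d}\int\eta^2\dd x,
\end{equation}
from which $1<F<2$ follows for waves of elevation; see also
Longuet-Higgins \cite{lh}. Amick and Toland \cite{at} proved these
bounds without supposing that $\eta$ is integrable, and McLeod
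\cite{mcleod} then showed that the classical argument can be adapted to
do the same. Sharper upper bounds are given in \cite{starr,kp,lw}.

\paragraph{Waves with vorticity.}
The critical condition $F=1$ goes back to Burns \cite{burns}. With
vorticity, \eqref{eq:starr} acquires an extra term and no longer
decides the sign of $F-1$. Wheeler \cite{wheeler} overcame this with a
new integral identity, and to our knowledge his has remained the
simplest proof of Theorem~\ref{thm:lower}. Related identities have
since been used for stratified flows \cite{cww} and, in conformal
variables and under conditions on the vorticity, in \cite{hw,cwz}.

For solutions with more regularity, Kozlov, Lokharu, and Wheeler
\cite{klw} proved the stronger fact that no nontrivial solitary wave
has $F<1$. Their proof uses a maximum principle, the Harnack
inequality, and a center manifold theorem. Lokharu \cite{lokharu} gave
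another, based on maximum principles, in his work on the
Benjamin--Lighthill conjecture. None of the results just described is
used below.

\subsection{Method of proof}

\paragraph{The argument in brief.}
Let $y=Y(x,s)$ be the streamline whose height at infinity is $s$, and
put $V=c-U(s)$ and $\Pi=P+gy$. The pressure on this streamline supports
the fluid above it, and a stream tube has to widen where $\Pi$ is
positive. In formulas,
\[
  \int\Pi\dd x=g\int\eta\dd x
  \qquad\text{and}\qquad
  \Pi\le V^2(Y_s-1).
\]
The widenings $Y_s-1$ add up over the depth to $\eta$. Dividing by
$V^2$ and integrating in $s$ therefore gives
$F^{-2}\int\eta\dd x\le\int\eta\dd x$. The proof in
Section~\ref{sec:lower} is this argument, with the integrals cut off at
$|x|=L$ as in \cite{mcleod,wheeler}.

\paragraph{Comparison with the earlier proof.}
Wheeler first introduces the vorticity function and replaces the Euler
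equations by a quasilinear elliptic problem in a strip. At the
regularity \eqref{eq:reg}, this step rests on work of Constantin and
Strauss \cite{cs}. He then multiplies by a specially chosen function,
integrates by parts, and splits the resulting integrand into an exact
derivative and a nonnegative remainder. Here these steps give way to
one use of the divergence theorem and one tangent line inequality. For
the upper bound, a single lemma replaces three.

Several ingredients are old. Streamline heights were used as unknowns
by Dubreil-Jacotin \cite{dj} and Benjamin \cite{benjamin}, although we
need no second-order equation for $Y$. The balance of vertical momentum
for the whole layer is classical; see \cite{lh}. The convexity that we
use is also what gives Wheeler's remainder its sign, and keeping the
error in our inequality leads back to his identity
(Remark~\ref{rem:compare}). The simplification comes from balancing
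vertical momentum above each streamline separately.

\subsection{Outline}

Section~\ref{sec:prelim} records the equations and labels the
streamlines. Theorem~\ref{thm:lower} is proved in
Section~\ref{sec:lower} and Theorem~\ref{thm:upper} in
Section~\ref{sec:upper}. Section~\ref{sec:tension} treats surface
tension.

\section{Preliminaries}\label{sec:prelim}

Set $w=c-u$, $V=c-U$, and $\Pi=P+gy$. Both $w$ and $V$ are at least
$c-\sup u>0$. In conservation form, the Euler equations in $D$ read
\begin{subequations}\label{eq:euler}
\begin{align}
  (\Pi+w^2)_x-(wv)_y&=0,\label{eq:hor}\\
  -(wv)_x+(\Pi+v^2)_y&=0,\label{eq:ver}\\
  -w_x+v_y&=0,\label{eq:mass}
\end{align}
\end{subequations}
and the boundary conditions are
\begin{equation}\label{eq:bc}
  v=0\quad\text{on }y=-d,\qquad\quad
  v=-w\eta_x\ \text{ and }\ \Pi=g\eta\quad\text{on }y=\eta(x).
\end{equation}
Because $r>2$, the space $W^{1,r}_\loc(\overline D)$ is closed under
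products, and the product rule and divergence theorem apply as usual.

The stream function $\psi(x,y)=\int_{-d}^yw(x,y')\dd y'$ is $C^1$, with
$\psi_x=v$ and $\psi_y=w$, and it is constant on the free surface. As
$|x|\to\infty$ it converges uniformly to $\Psi(y)=\int_{-d}^yV(y')\dd
y'$, so this constant is $m:=\Psi(0)$. For $-d\le s\le0$ we define the
streamline $y=Y(x,s)$ by
\[
  \psi(x,Y(x,s))=\Psi(s).
\]
Then $(x,s)\mapsto(x,Y)$ is a $C^1$ diffeomorphism from
$\R\times[-d,0]$ onto $\overline D$, and $Y\to s$ uniformly as
$|x|\to\infty$. Differentiating, and using $Y(x,-d)=-d$ and
$Y(x,0)=\eta(x)$, we find
\begin{equation}\label{eq:Y}
  Y_x=-\frac vw,\qquad Y_s=\frac Vw,\qquad
  \int_{-d}^0(Y_s-1)\dd s=\eta.
\end{equation}
Here, and whenever we work on a streamline, $w,v,\Pi$ are evaluated at
$(x,Y(x,s))$ and $V$ at $s$. With this convention, \eqref{eq:asym} gives
$w\to V$ and $v\to0$ uniformly in $s$. The symbol $o(1)$ denotes a
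quantity that tends to zero as $L\to\infty$, uniformly in $s$.

\section{Lower bound}\label{sec:lower}

\begin{lemma}[Weight]\label{lem:weight}
  On every streamline,
  \begin{equation}\label{eq:weight}
    \int_{-L}^L\Pi\dd x=g\int_{-L}^L\eta\dd x+o(1).
  \end{equation}
\end{lemma}

\begin{proof}
  By \eqref{eq:ver}, the vector field $v\,(-w,v)+(0,\Pi)$ is divergence
  free. Its first term is tangent to the streamlines. The divergence
  theorem on $\{|x|<L,\ Y(x,s)<y<\eta(x)\}$ thus gives
  \[
    \int_{-L}^L\big(g\eta-\Pi(x,Y(x,s))\big)\dd x
    =\int_{Y(x,s)}^{\eta(x)}wv\dd y\,\bigg|_{x=-L}^{x=L}.
  \]
  The right side is $o(1)$, since $0\le\int_Y^\eta w\dd y\le m$ and
  $v\to0$ uniformly.
\end{proof}

\begin{lemma}[Bernoulli's law]\label{lem:bern}
  On every streamline,
  \begin{equation}\label{eq:bern}
    \Pi+\tfrac12(w^2+v^2)=\tfrac12V^2.
  \end{equation}
\end{lemma}

\begin{proof}
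  Call the left side $B$. By \eqref{eq:euler} we have $-wB_x+vB_y=0$
  almost everywhere. Hence the continuous $W^{1,r}_\loc$ function
  $B(x,Y(x,s))$ has zero $x$-derivative and depends only on $s$. It
  follows that $\Pi\to B-\frac12V^2$ at both ends of the streamline.
  Dividing \eqref{eq:weight} by $2L$ and letting $L\to\infty$ shows
  that this limit is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  For $t>0$, the convex function $t^{-2}$ lies above its tangent line
  $1-2(t-1)$. Since $w=V/Y_s$, Bernoulli's law therefore gives
  \begin{equation}\label{eq:key}
    \frac\Pi{V^2}+\frac{v^2}{2V^2}=\frac12\big(1-Y_s^{-2}\big)\le Y_s-1.
  \end{equation}
  Integrate over $|x|<L$ and $-d<s<0$, using \eqref{eq:weight} and
  \eqref{eq:F} on the left and \eqref{eq:Y} on the right. The result is
  \begin{equation}\label{eq:main}
    \int_{-L}^L\int_{-d}^0\frac{v^2}{2V^2}\dd s\dd x
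    \le\Big(1-\frac1{F^2}\Big)\int_{-L}^L\eta\dd x+o(1).
  \end{equation}
  If $(F-1)\eta\le0$ everywhere, then letting $L\to\infty$ forces
  $v\equiv0$. By \eqref{eq:Y} we then have $Y\equiv s$, $\eta\equiv0$,
  and $w\equiv V$, so the wave is trivial. A nontrivial wave thus has
  $(F-1)\eta>0$ at some point, which proves all three assertions.
\end{proof}

\section{Upper bound}\label{sec:upper}

For the upper bound we keep track of the quantity
\[
  E:=V^2(Y_s-1)-\Pi,
\]
which is nonnegative by \eqref{eq:key}. The integration that led to
\eqref{eq:main} shows that
\begin{equation}\label{eq:E1}
  \int_{-L}^L\int_{-d}^0\frac E{V^2}\dd s\dd x
  =\Big(1-\frac1{F^2}\Big)\int_{-L}^L\eta\dd x+o(1).
\end{equation}
Following \cite{wheeler}, we compare this with the same integral
without the factor $V^{-2}$. The latter can be evaluated from the two
momentum balances behind Starr's identity \eqref{eq:starr}.

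\begin{lemma}\label{lem:E}
  We have
  \begin{equation}\label{eq:E2}
    \int_{-L}^L\int_{-d}^0E\dd s\dd x
    =\frac{3g}2\int_{-L}^L\eta^2\dd x+o(1).
  \end{equation}
\end{lemma}

\begin{proof}
  Integrate \eqref{eq:hor} over the fluid between two vertical lines.
  By \eqref{eq:bc}, the outward flux is zero on the bed and
  $-g\eta\eta_x\dd x$ on the surface. So
  $\int_{-d}^\eta(\Pi+w^2)\dd y-\frac12g\eta^2$ does not depend on $x$.
  Since $\Pi\to0$ uniformly as $|x|\to\infty$ by \eqref{eq:bern}, we get
  \begin{equation}\label{eq:force}
    \int_{-d}^\eta(\Pi+w^2)\dd y=\int_{-d}^0V^2\dd s+\frac g2\eta^2.
  \end{equation}
  Next, by \eqref{eq:ver}, the field $(y+d)(-wv,\Pi+v^2)$ has divergence
  $\Pi+v^2$. Its flux through the lines $x=\pm L$ is $o(1)$, as in
  Lemma~\ref{lem:weight}, and so
  \begin{equation}\label{eq:virial}
    \int_{-L}^L\int_{-d}^\eta(\Pi+v^2)\dd y\dd x
    =g\int_{-L}^L\eta(\eta+d)\dd x+o(1).
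  \end{equation}
  By \eqref{eq:bern}, $(\Pi+w^2)+(\Pi+v^2)=V^2$. We integrate
  \eqref{eq:force} over $|x|<L$, add \eqref{eq:virial}, and substitute
  $\mathrm dy=Y_s\dd s$ to obtain
  \[
    \int_{-L}^L\int_{-d}^0V^2(Y_s-1)\dd s\dd x
    =\frac{3g}2\int_{-L}^L\eta^2\dd x+gd\int_{-L}^L\eta\dd x+o(1).
  \]
  Subtracting the integral of \eqref{eq:weight} over $-d<s<0$ gives
  \eqref{eq:E2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
  Since $E\ge0$ and $V^{-2}\le\Lambda^2/V(0)^2$, equations
  \eqref{eq:E1} and \eqref{eq:E2} imply
  \[
    \Big(1-\frac1{F^2}\Big)\int_{-L}^L\eta\dd x
    \le\frac{3g\Lambda^2\max\eta}{2V(0)^2}\int_{-L}^L\eta\dd x+o(1).
  \]
  The integral of $\eta$ is nondecreasing in $L$ and eventually
  positive, so we may divide by it and let $L\to\infty$. At a highest
  point of the surface, \eqref{eq:bern} and $w>0$ give
  $g\max\eta<\frac12V(0)^2$. Hence $1-F^{-2}<\frac34\Lambda^2$, which
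  for $\Lambda<2/\sqrt3$ is the stated bound.
\end{proof}

\begin{remark}\label{rem:compare}
  We never needed a formula for $E$ beyond its definition, but
  \eqref{eq:bern} gives
  \[
    E=\frac{v^2}2+\frac{V^2(2Y_s+1)(Y_s-1)^2}{2Y_s^2}.
  \]
  With this substitution, \eqref{eq:E1} becomes the identity in
  \cite[Section~3]{wheeler}, and \eqref{eq:E2} becomes the last identity
  in \cite[Section~4]{wheeler}. The multiplier used there for the lower
  bound is, in our notation, $\int_{-d}^sV(s')^{-2}\dd s'$.
\end{remark}

\section{Surface tension}\label{sec:tension}

Wheeler's extension of Theorem~\ref{thm:lower} to capillary-gravity
waves follows from the same proof. Suppose that in addition
$\eta\in W^{2,r}_\loc(\R)$, and replace the last condition in
\eqref{eq:bc} by
\[
  \Pi=g\eta-\sigma\bigg(\frac{\eta_x}{\sqrt{1+\eta_x^2}}\bigg)_x
  \qquad\text{on }y=\eta(x),
\]
where $\sigma$ is any real constant. In Section~\ref{sec:lower}, the
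surface pressure enters only through its integral over $|x|<L$ in the
proof of Lemma~\ref{lem:weight}. That integral changes by
\[
  -\frac{\sigma\eta_x}{\sqrt{1+\eta_x^2}}\bigg|_{x=-L}^{x=L},
\]
which is $o(1)$ because $\eta_x=-v/w\to0$. Thus
Lemmas~\ref{lem:weight} and \ref{lem:bern} and
Theorem~\ref{thm:lower} remain valid.

\end{document}
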